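\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\let\phi\varphi

\title[Dolbeault and Bott-Chern formalities: short proofs]
{Dolbeault and Bott-Chern formalities:\\ short proofs by one family and one curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Sferruzza and Tomassini. A single family
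of quotients of $\C^*\times T$, with $T$ a complex $2$-torus, shows that neither
the Dolbeault formalities nor geometric Bott-Chern formality pass to deformation
limits. We also shorten the argument of Placini, Stelzig and Zoller that a curve
of genus at least two, although it satisfies the $\del\delbar$-lemma, carries a
non-vanishing Aeppli-Bott-Chern-Massey product.
\end{abstract}

\maketitle

\section{Introduction}

The $\del\delbar$-lemma, valid on every compact K\"ahler manifold, forces the de
Rham algebra to be formal \cite{DGMS}. Neisendorfer and Taylor \cite{NT} proved
the corresponding statement for the Dolbeault algebra. Following Kotschick
\cite{Kot}, one can also ask for a metric whose harmonic forms are closed under
the wedge product. For the Dolbeault and Bott-Chern Laplacians this leads to the
geometric formalities of \cite{TT} and \cite{AT}, which are obstructed by
Dolbeault-Massey and Aeppli-Bott-Chern-Massey ($ABC$-Massey) products,
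respectively. These formalities can be lost under small deformations
\cite{TT,TaT}.

Here we deal with limits. Let $\Delta\subset\C$ be the unit disc. A property is
\emph{closed under holomorphic deformations} if the central fibre of a holomorphic
family $\{X_t\}_{t\in\Delta}$ of compact complex manifolds has it whenever all the
other fibres do. Angella and Kasuya \cite{AK} deformed the Nakamura manifold
\cite{Nak} to show that the $\del\delbar$-lemma is not closed. Building on their
work, Sferruzza and Tomassini \cite{ST} obtained the first of the two results that
we reprove; see Theorems \ref{thm:dolb} and \ref{thm:bc}.

\begin{thm}\label{thm:main1}
None of the following properties is closed under holomorphic deformations:
\begin{enumerate}
\item geometric Dolbeault formality, Dolbeault formality, weak Dolbeault
formality, the vanishing of all Dolbeault-Massey triple products;
\item geometric Bott-Chern formality, the vanishing of all $ABC$-Massey triple
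products.
\end{enumerate}
\end{thm}

Their second result separates $ABC$-Massey products from the classical ones; see
Theorem \ref{thm:curve}.

\begin{thm}\label{thm:main2}
Some compact complex manifold satisfies the $\del\delbar$-lemma and has a
non-vanishing $ABC$-Massey triple product.
\end{thm}

The proof of Theorem \ref{thm:main1} in \cite{ST} uses two families, and takes
their harmonic forms from tables that rest on the cohomology theory of
solvmanifolds and of their deformations. We use one family for all six properties,
namely the quotients of $\C^*\times T$ by
\[
(z,w_1,w_2)\longmapsto\big((\lambda+t)z,\ \lambda w_1+\mu z,\ \lambda^{-1}w_2\big).
\]
For $t\neq0$ this map is diagonalizable, and a dimension count on an elliptic
curve shows that the harmonic forms are the invariant forms with constant
coefficients in $dz/z$, $dw_j$ and their conjugates. For $t=0$ it has a Jordan
block, and both Massey products are read off from the structure equations. No
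cohomology group of the central fibre is computed, and no theorem on solvmanifolds
is needed.

The manifolds themselves are not new. The variation of the base curve is that of
\cite{AK}. The term $\mu z$ is a coordinate form of the deformation in
\cite[Section 5]{ST}, and the Dolbeault-Massey triple that we use comes from
there. The cohomology of the general fibre is known from \cite{Kas,AK}; we derive
it directly. Our $ABC$-Massey triple on the central fibre has the same shape as
those used on parallelisable solvmanifolds in \cite{CST}.

Theorem \ref{thm:main2} is proved in \cite{ST} by resolving an orbifold quotient
of the Iwasawa manifold. The simplest proof known to us is due to Placini, Stelzig
and Zoller \cite{PSZ}, who work on a curve of genus at least two. We keep their
example and their use of the Dirichlet integral, so here our contribution is a
shortening of their argument. They take real $1$-forms of mixed type, and need a
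separate argument to show that the imaginary part of a product
$f_1\ol{f_2}$ of holomorphic functions is not identically zero. We take a
different triple, with a complex potential, and this step disappears. The three
classes are moreover of pure type, as in the definition used in \cite{ST}.

Section \ref{sec:prel} fixes the notation. Section \ref{sec:obs} recalls the
formalities and gives a test for $ABC$-Massey products, which serves for both
theorems. The two parts of Theorem \ref{thm:main1} are proved in Sections
\ref{sec:dolb} and \ref{sec:bc}, and Theorem \ref{thm:main2} in Section
\ref{sec:curve}.

\section{Preliminaries}\label{sec:prel}

Let $X$ be a compact connected complex manifold and $\cA=\bigoplus\cA^{p,q}$ its
algebra of smooth complex forms. We write
\[
H_{\delbar}=\frac{\Ker\delbar}{\im\delbar},\qquad
H_{BC}=\frac{\Ker\del\cap\Ker\delbar}{\im\del\delbar},\qquad
H_A=\frac{\Ker\del\delbar}{\im\del+\im\delbar}
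\]
for the Dolbeault, Bott-Chern and Aeppli cohomologies. The wedge product makes
$H_A$ a module over $H_{BC}$. The \emph{$\del\delbar$-lemma} is the equality
$\Ker\del\cap\Ker\delbar\cap(\im\del+\im\delbar)=\im\del\delbar$.

Given a Hermitian metric, with antilinear Hodge operator $\ast$, the spaces of
Dolbeault and Bott-Chern harmonic forms are
\[
\cH_{\delbar}=\{u:\ \delbar u=\delbar{\ast u}=0\},\qquad
\cH_{BC}=\{u:\ \del u=\delbar u=\del\delbar{\ast u}=0\}.
\]
With respect to the $L^2$ product, $\cH_{BC}$ is orthogonal to $\im\del\delbar$,
and the Hodge theorem gives an orthogonal decomposition
$\Ker\delbar=\cH_{\delbar}\oplus\im\delbar$. Thus
$\cH^{p,q}_{\delbar}\simeq H^q(X,\Omega^p)$.

\section{Formalities and their obstructions}\label{sec:obs}

The manifold $X$ is \emph{Dolbeault formal} if $(\cA,\delbar,\del)$ is linked to a
bidifferential bigraded algebra with $\delbar=0$ by a chain of morphisms inducing
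isomorphisms in $\delbar$-cohomology. It is \emph{weakly Dolbeault formal} if the
same holds for the differential bigraded algebra $(\cA,\delbar)$. It is
\emph{geometrically Dolbeault formal}, respectively \emph{geometrically Bott-Chern
formal}, if $\cH_{\delbar}$, respectively $\cH_{BC}$, is a subalgebra of $\cA$ for
some Hermitian metric.

Let $a,b,c$ be forms of pure type. If they are $\delbar$-closed, with
$a\wedge b=\delbar x$ and $b\wedge c=\delbar y$, their \emph{Dolbeault-Massey
product} is
\[
\langle a,b,c\rangle_{\delbar}=[x\wedge c-(-1)^{\deg a}a\wedge y]
\in H_{\delbar}\big/\big([a]H_{\delbar}+[c]H_{\delbar}\big).
\]
If they are $d$-closed, with $a\wedge b=\del\delbar x$ and
$b\wedge c=\del\delbar y$, their \emph{$ABC$-Massey product} is, up to an overall
sign,
\[
\langle a,b,c\rangle_{ABC}=[x\wedge c-a\wedge y]
\in H_A\big/\big([a]H_A+[c]H_A\big).
\]
Both products depend only on the classes of $a,b,c$. We use the following general
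implications, for which see \cite[Sections 2 and 3]{TT} and
\cite[Theorem 2.4]{AT}.

\begin{prop}\label{prop:obs}
Dolbeault formality and geometric Dolbeault formality each imply weak Dolbeault
formality, which implies that all Dolbeault-Massey triple products vanish.
Geometric Bott-Chern formality implies that all $ABC$-Massey triple products
vanish.
\end{prop}

We detect a product by pairing it with a fourth form. This device is used in
\cite{PSZ}, where its classical version is credited to Taylor.

\begin{lem}\label{lem:test}
Let $a,b,c,e$ be $d$-closed forms of pure type on $X$ such that
\[
b\wedge c=0,\qquad a\wedge e=0,\qquad
a\wedge b=\del\delbar g,\qquad c\wedge e=\del\delbar h .
\]
If $\int_Xg\wedge c\wedge e\neq0$, then $\langle a,b,c\rangle_{ABC}\neq0$.
\end{lem}

\begin{proof}
By Stokes' theorem, $[u]\mapsto\int_Xu\wedge e$ is a well-defined functional on
$H_A$. It is zero on $[a]H_A$ because $a\wedge e=0$. It is zero on $[c]H_A$
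because $\int_Xv\wedge\del\delbar h=0$ whenever $\del\delbar v=0$. By hypothesis
it is not zero on $[g\wedge c]$, which represents the product.
\end{proof}

\section{Non-closedness of the Dolbeault formalities}\label{sec:dolb}

The aim of this section is the following form of Theorem \ref{thm:main1}(1).

\begin{thm}\label{thm:dolb}
There is a holomorphic family $\{X_t\}_{t\in\Delta}$ of compact threefolds such
that the four properties in Theorem \ref{thm:main1}(1) hold on $X_t$ for every
$t\neq0$, and all fail on $X_0$.
\end{thm}

Put $\lambda=2+\sqrt3$ and $\mu=\lambda\log(\lambda^2)$. The matrix
$A=\operatorname{diag}(\lambda,\lambda^{-1})$ satisfies $A^2=4A-I$. Hence it maps
the lattice $\Lambda=\Z[i](1,1)+\Z[i](\lambda,\lambda^{-1})$ onto itself, and is
an automorphism of the torus $T=\C^2/\Lambda$. For $t\in\Delta$ we set
$\kappa=\lambda+t$ and
\[
X_t=(\C^*\times T)/\langle\gamma_t\rangle,\qquad
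\gamma_t(z,w_1,w_2)=(\kappa z,\ \lambda w_1+\mu z,\ \lambda^{-1}w_2).
\]
Since $2.7<|\kappa|<5$, the maps $\gamma_t$ define a free and properly
discontinuous holomorphic action of $\Z$ on $\Delta\times\C^*\times T$, and every
orbit meets $\{1\leq|z|\leq5\}$. The quotient is therefore a proper holomorphic
submersion over $\Delta$ with fibres $X_t$. (By Ehresmann's theorem, we may regard
it as a family of complex structures on one manifold.) The closed form $\phi=dz/z$
descends to every fibre.

Suppose first that $t\neq0$. We have
\begin{equation}\label{eq:nonres}
\lambda^2\neq\kappa^n\qquad\text{for all }n\in\Z .
\end{equation}
Indeed, $|\kappa|<\lambda^2<|\kappa|^3$ leaves only $n=2$, and
$\kappa\neq\pm\lambda$. Taking $w_1-\mu z/t$ as a new coordinate in place of $w_1$
turns $\gamma_t$ into
\[
\delta(z,w_1,w_2)=(\kappa z,\ \lambda w_1,\ \lambda^{-1}w_2),
\]
and we use these coordinates whenever $t\neq0$. Give weight $0$ to
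$\phi,\ol\phi$, weight $1$ to $dw_1,d\ol w_1$, and weight $-1$ to
$dw_2,d\ol w_2$. A \emph{monomial} is a wedge product of some of these six forms.
Its weight $k$ is the sum of the weights of its factors, so $|k|\leq2$ and
$\delta^*$ multiplies it by $\lambda^k$. Let
\[
B=\text{the $\C$-span of the monomials of weight }0 .
\]
This is a bigraded algebra of $d$-closed forms on $X_t$, stable under conjugation.

The function $\rho=|z|^{\log\lambda/\log|\kappa|}$ satisfies
$\delta^*\rho=\lambda\rho$. We give $X_t$ the metric for which
$\phi,\ \rho^{-1}dw_1,\ \rho\,dw_2$ is a unitary coframe. The factors $\rho$ cancel
in weight $0$. So $\ast$ sends a monomial of weight $0$ to a constant multiple of
the complementary monomial, which also has weight $0$. Thus $\ast B=B$, and
consequently
\begin{equation}\label{eq:B}
B\subset\cH_{\delbar}\cap\cH_{BC},\qquad B\perp\im\del+\im\delbar .
\end{equation}

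\begin{lem}\label{lem:dolb-general}
For $t\neq0$ we have $\cH_{\delbar}=B$.
\end{lem}

\begin{proof}
By \eqref{eq:B}, it is enough to bound the sum of the Hodge numbers by $\dim B$.
Let $\pi$ be the projection of $X_t$ onto the elliptic curve $E=\C^*/\kappa^{\Z}$.
Over a small disc $U\subset E$ we have $\pi^{-1}(U)\simeq U\times T$. By the
K\"unneth formula, the Dolbeault cohomology of $U\times T$ is the free
$\cO(U)$-module on the monomials not containing $\ol\phi$. Since $\delta^*$
rescales each monomial, we get a splitting
\[
\bigoplus_{p,j}R^j\pi_*\Omega^p=\bigoplus_\theta L_\theta
\]
into line bundles indexed by these monomials $\theta$.

If $\theta$ has weight $k$, the sections of $L_\theta$ are the holomorphic
functions $f$ on $\C^*$ with $\lambda^kf(\kappa z)=f(z)$. Their Laurent
coefficients satisfy $(\lambda^k\kappa^n-1)f_n=0$. Hence $h^0(L_\theta)=1$ if
$k=0$, and $h^0(L_\theta)=0$ if $k=\pm1,\pm2$, by \eqref{eq:nonres}. Having
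constant transition functions, $L_\theta$ has degree $0$, so
$h^1(L_\theta)=h^0(L_\theta)$ by Riemann-Roch. The Leray spectral sequence gives
\[
\sum_{p,q}h^{p,q}(X_t)\leq\sum_\theta\big(h^0(L_\theta)+h^1(L_\theta)\big)
=2\,\#\{\theta\text{ of weight }0\}=\dim B ,
\]
because the forms $\theta$ and $\ol\phi\wedge\theta$, with $\theta$ of weight $0$,
are a basis of $B$.
\end{proof}

Now let $t=0$. By the choice of $\mu$, the forms
\[
\phi,\qquad \alpha=\frac{dw_1}{z}-\log(|z|^2)\,\phi,\qquad \beta=z\,dw_2
\]
are $\gamma_0$-invariant. They are a coframe of $(1,0)$-forms on $X_0$, with
\begin{equation}\label{eq:struct}
d\phi=0,\qquad d\alpha=-\phi\wedge\alpha+\phi\wedge\ol\phi,\qquad
d\beta=\phi\wedge\beta .
\end{equation}

\begin{lem}\label{lem:dolb-central}
On $X_0$ we have $\langle\phi,\phi,\ol\phi\rangle_{\delbar}\neq0$.
\end{lem}

\begin{proof}
As $\phi\wedge\phi=0$ and $\phi\wedge\ol\phi=\delbar\alpha$, the product is
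represented by the $(2,0)$-form $\phi\wedge\alpha$. In this bidegree, there are no
non-zero $\delbar$-exact forms or multiples of $\ol\phi$. So if the product
vanishes, then $\phi\wedge\alpha=\phi\wedge\eta$ for a holomorphic $1$-form
$\eta$, that is, $\alpha=\eta+f\phi$ for a smooth function $f$. Applying $\delbar$
gives $\delbar f=-\ol\phi$. Then $\del\delbar f=0$, so $f$ is constant by the
maximum principle. This contradicts $\delbar f=-\ol\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dolb}]
For $t\neq0$, Lemma \ref{lem:dolb-general} shows that $\cH_{\delbar}$ is an
algebra, and that the morphism $(B,0,0)\hookrightarrow(\cA,\delbar,\del)$ induces
an isomorphism in $\delbar$-cohomology. So $X_t$ is geometrically Dolbeault formal
and Dolbeault formal. By Proposition \ref{prop:obs}, it has the other two
properties as well. By the same proposition and Lemma \ref{lem:dolb-central},
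$X_0$ has none of the four.
\end{proof}

\section{Non-closedness of geometric Bott-Chern formality}\label{sec:bc}

The same family gives Theorem \ref{thm:main1}(2).

\begin{thm}\label{thm:bc}
The two properties in Theorem \ref{thm:main1}(2) hold on $X_t$ for every $t\neq0$,
and both fail on $X_0$.
\end{thm}

For the general fibre we use the usual zigzag argument, as in
\cite[Section 5]{DGMS}.

\begin{lem}\label{lem:bc-general}
For $t\neq0$ we have $\cH_{BC}=B$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:dolb-general}, a $\delbar$-closed form in $B^\perp$ is
$\delbar$-exact. Since $\delbar B=0$, its primitive can be chosen in $B^\perp$. By
conjugation, the same is true for $\del$.

We show by induction on $q$ that every $d$-closed $(p,q)$-form $u\in B^\perp$ is
$\del\delbar$-exact. Write $u=\delbar v$ with $v\in B^\perp$ of type $(p,q-1)$. If
$q=0$, then $u=0$. Otherwise $\del v$ is $d$-closed of type $(p+1,q-1)$, and lies
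in $B^\perp$ by \eqref{eq:B}. By induction, $\del v=\del\delbar x$. Now
$v-\delbar x$ is $\del$-closed and lies in $B^\perp$, so it equals $\del y$ for
some $y$. Hence $u=\delbar\del y$, as required.

Since $\cH_{BC}\perp\im\del\delbar$, it follows that $\cH_{BC}\cap B^\perp=0$. We
conclude by \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bc}]
For $t\neq0$, apply Lemma \ref{lem:bc-general} and Proposition \ref{prop:obs}. On
$X_0$, consider
\[
a=\ol\phi\wedge\ol\beta,\qquad b=\phi\wedge\beta,\qquad
c=\phi\wedge\alpha,\qquad e=\ol\phi\wedge\ol\alpha .
\]
These forms are closed by \eqref{eq:struct}, and $b\wedge c=a\wedge e=0$. Again by
\eqref{eq:struct},
\[
\del\delbar(\beta\wedge\ol\beta)=\del(-\beta\wedge a)=-a\wedge b,\qquad
\del\delbar(\alpha\wedge\ol\alpha)=\del\big((\phi+\alpha)\wedge e\big)=-c\wedge e .
\]
The form $\beta\wedge\ol\beta\wedge c\wedge e$ is, up to sign, the product of the
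coframe with its conjugate, so its integral is not zero. Lemma \ref{lem:test},
with $g=-\beta\wedge\ol\beta$ and $h=-\alpha\wedge\ol\alpha$, gives
$\langle a,b,c\rangle_{ABC}\neq0$. By Proposition \ref{prop:obs}, $X_0$ is not
geometrically Bott-Chern formal.
\end{proof}

\section{An $ABC$-Massey product on a $\del\delbar$-manifold}\label{sec:curve}

Compact Riemann surfaces are K\"ahler and so satisfy the $\del\delbar$-lemma.
Theorem \ref{thm:main2} is therefore a consequence of the following pure-type
version of the theorem on curves in \cite{PSZ}.

\begin{thm}\label{thm:curve}
Every compact Riemann surface $\Sigma$ of genus at least two has holomorphic
$1$-forms $\omega,\tau$ with $\langle\ol\tau,\omega,\tau\rangle_{ABC}\neq0$.
\end{thm}

\begin{proof}
As $h^{1,0}(\Sigma)\geq2$, there are non-zero holomorphic $1$-forms $\omega,\tau$
with $\int_\Sigma\ol\tau\wedge\omega=0$. Then $\ol\tau\wedge\omega$ is exact, so
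$\ol\tau\wedge\omega=\del\delbar g$ for a complex function $g$. Conjugating,
$\tau\wedge\ol\omega=-\del\delbar\ol g$. Since $\omega$ and $\tau$ have isolated
zeros, $\del\delbar g\not\equiv0$, and hence $\del g\not\equiv0$. By Stokes'
theorem,
\[
i\int_\Sigma g\,\tau\wedge\ol\omega=-i\int_\Sigma g\,\del\delbar\ol g
=i\int_\Sigma\del g\wedge\ol{\del g}>0 .
\]
Finally, $\omega\wedge\tau=\ol\tau\wedge\ol\omega=0$ by type. Lemma
\ref{lem:test} applies with $(a,b,c,e)=(\ol\tau,\omega,\tau,\ol\omega)$ and
$h=-\ol g$.
\end{proof}

\end{document}
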